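\documentclass[epj]{svjour}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,bm}
\begin{document}

\title{Cancellation of thermal mirror motion in heterolithic Sagnac gyroscopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\abstract{Temperature changes move the mirrors of a heterolithic ring laser, and part of this motion is recorded as a rotation. The effect was investigated on GINGERINO, and present designs for GINGER limit it by improved mechanics and length control. We show that a suitable read-out removes it to first order. Within geometrical optics, the spurious phase depends at first order only on the normal displacements of the mirrors and on the position of the beam combiner. We find all the cavities and weighted corner read-outs whose frequency is insensitive, at first order, to every motion of the mirrors. At least two combiners are needed, and two suffice only for a square at maximum signal, read at opposite corners. For this layout we obtain the response to all orders in the deformation. If the combiners are fixed to the ground and the beam spots have relative displacement $\epsilon$ and relative speed $\nu$, the rate error is at most $2.01\,\Omega\epsilon^2+10\,\epsilon\nu$, apart from an angle below $2.01\,\epsilon^2$ that does not accumulate. With one combiner the error can reach $\nu$. A geometric phase shows that the order $\epsilon\nu$ is optimal. The analysis also indicates that the coupling of 550 rad per rad of tilt reported for GINGERINO is not caused by mirror tilts that turn the light path. The work is theoretical, and backscattering and laser dynamics are not included.}
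\maketitle

\section{Introduction}
\label{intro}

A ring laser gyroscope (RLG) measures rotation through the beat between two waves that circulate in opposite directions \cite{SW}. For a rigid cavity with area vector $\bm A$ and perimeter $P$, rotating with angular velocity $\bm\Omega$, the beat frequency is
\begin{equation}
f_s=\frac{4\,\bm A\cdot\bm\Omega}{\lambda P}=4N\,\frac{\bm A\cdot\bm\Omega}{P^2},
\label{eq:sagnac}
\end{equation}
where $\lambda$ is the wavelength and $N=P/\lambda$ is the longitudinal mode number. The second form displays the known fact that a uniform expansion has no effect between mode jumps.

Large arrays such as GINGER, which aims at a relative precision of $10^{-11}$ or better on the Earth rotation rate \cite{GINGER}, use heterolithic (HL) cavities. Their mirrors are held separately and can move. Basti et al.\ \cite{Basti21} examined the consequences on the prototype GINGERINO. They found a temperature response much larger than the expansion of the granite would give, monument tilts of about 500~$\mu$rad/$^\circ$C, and an integrated signal of 550 rad per rad of tilt. They attributed the last to a rotation of the optical cavity, and recommended better isolation, a more homogeneous support and decoupled mirrors. The recent prototype TRIO follows this programme and reads the beat at one corner \cite{TRIO}. Environmental effects have also been studied on the HL array ROMY \cite{ROMY}.

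The static part of the problem is well understood. Santagata et al.\ \cite{Santagata} showed that, once the diagonals of a square are locked, its scale factor is quadratic in the remaining deformations. Tilts also enter quadratically when the ring is at maximum signal, that is, when $\bm A$ is parallel to $\bm\Omega$ \cite{feas}. These results apply Eq.~(\ref{eq:sagnac}) to a frozen cavity. They do not cover the signal generated while the cavity is changing.

Several aspects of this second signal are known. The standing wave of an RLG acts as an inertial reference \cite{Schulz}, and its shift is analogous to the Hannay angle of a bead on a moving hoop \cite{Hannay}. Wang et al.\ \cite{Wang} and Ori and Avron \cite{Ori} obtained the phase of a deformable single-pass interferometer. Lu et al.\ \cite{Lu} found an equivalent rotation when two adjacent mirrors of an RLG are pushed and pulled. The closest precedent of our proposal comes from dithered navigation gyroscopes, where read-out optics attached to the case are used to cancel the dither of the block, which is one prescribed rigid motion (see e.g.\ \cite{Savage}).

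Here we ask for a read-out that cancels all motions of the mirrors, rigid or not, without measuring or controlling them. We determine when such a read-out exists, compute its residual error to all orders for the square, and show that the order of this error cannot be improved. No model of the monument or of the temperature field is needed.

Sect.~\ref{sec:analysis} derives the beat phase of a moving cavity, constructs the read-out, and applies the results to GINGER and GINGERINO. Sect.~\ref{sec:concl} collects the conclusions.

\section{Analysis of the beat phase}
\label{sec:analysis}

We consider a stable cavity with $n\geq3$ mirrors, so that the closed ray persists under small motions of the mirrors. At each time the closed ray of the frozen cavity has vertices, or spots, $\bm x_j(t)$. They are referred to a laboratory frame that rotates with angular velocity $\bm\Omega$. With cyclic indices, we put
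\begin{gather*}
\bm x_{j+1}-\bm x_j=\ell_j\bm e_j,\quad |\bm e_j|=1,\quad p_j=\ell_j/P,\\
\bm A=\tfrac12\sum_j\bm x_j\times\bm x_{j+1},\quad K=2\pi N,\quad k=K/P .
\end{gather*}

The physical approximations are those behind Eq.~(\ref{eq:sagnac}). We use scalar geometrical optics in an empty cavity, with one mode of the same order $N$ in each direction and no coupling between the two. We keep the first order in $\beta=P/(ct_0)$, where $t_0$ is the time scale of the motion, including $1/\Omega$. Gouy and coating phases are treated as constants; their variations are smaller than those of the propagation phases by a factor of order $1/(k\ell_j)$, below $10^{-7}$ in a large ring. In what follows, ``exact'' means valid to all orders in the deformation within this model.

Let $\varphi_j^+(t)$ and $\varphi_j^-(t)$ be the phases at $\bm x_j(t)$ of the waves running towards increasing and decreasing $j$. In the inertial frame the spots have velocities $\bm V_j=\dot{\bm x}_j+\bm\Omega\times\bm x_j$. A light signal that leaves one end of side $j$ at $t-\tau/2$ and reaches the other at $t+\tau/2$ takes the time
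\begin{equation}
\tau_j^\pm=\frac{\ell_j}{c}\pm\frac{\ell_j}{2c^2}\,\bm e_j\cdot(\bm V_j+\bm V_{j+1}).
\label{eq:tau}
\end{equation}
The true rays make an angle $\vartheta=O(\beta)$ with the path of this signal. The phase along that path changes at a rate proportional to $1-\cos\vartheta=O(\beta^2)$, so it is the same at both ends. Expanding about $t$ gives
\begin{equation}
\pm(\varphi_j^\pm-\varphi_{j+1}^\pm)=\tfrac12\tau_j^\pm\,(\dot\varphi_j^\pm+\dot\varphi_{j+1}^\pm).
\label{eq:side}
\end{equation}
The second derivatives drop out: they appear only as $\ddot\varphi_j^\pm-\ddot\varphi_{j+1}^\pm$, and all the frequencies coincide at order zero.

For either sign, the left sides of Eq.~(\ref{eq:side}) add up to $2\pi N$ around the ring. The common frequency at order zero is therefore $ck$. Let $\psi_j=\varphi_j^--\varphi_j^+$. Adding the two equations (\ref{eq:side}) gives, at leading order,
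\begin{equation}
\psi_{j+1}-\psi_j=2Kp_j ,
\label{eq:law1}
\end{equation}
where $\psi_{n+1}=\psi_1+2K$. Corrections to Eq.~(\ref{eq:law1}) affect the frequencies only beyond the order retained. Subtracting the two sums around the ring, and using Eq.~(\ref{eq:tau}), gives
\begin{multline}
\sum_j p_j\,\frac{\dot\psi_j+\dot\psi_{j+1}}2\\
=\frac K{P^2}\Big[4\,\bm\Omega\cdot\bm A+\sum_j\dot{\bm x}_j\cdot(\bm x_{j+1}-\bm x_{j-1})\Big].
\label{eq:law2}
\end{multline}

Equations (\ref{eq:law1}) and (\ref{eq:law2}) determine every $\dot\psi_j$. They are the resonator counterpart of the formula of Ref.~\cite{Ori}. The first term on the right of Eq.~(\ref{eq:law2}) is $2\pi f_s$, evaluated on the instantaneous polygon. We denote its time integral by $\Phi(t)$.

\subsection{Beam combiner contribution}
\label{sec:comb}

A photodiode does not record $\psi_j$, because the spot moves with respect to the combining optics. The two beams leave corner $j$ along $\bm e_{j-1}$ and $-\bm e_j$. A symmetric combiner, such as two folding mirrors and a beam splitter, superposes one beam on the mirror image of the other in a plane $\Pi_j$. Let $\bm m_j$ be the unit normal of this plane and $d_j$ the signed distance of the spot from it.

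The midpoint between the spot and its image is $\bm x_j-d_j\bm m_j$. Continuing the two beams to this point as plane waves, we obtain the phase difference
\begin{equation}
\chi_j=\psi_j-k\,d_j\,\bm m_j\cdot(\bm e_{j-1}+\bm e_j).
\label{eq:chi}
\end{equation}
This is the phase recorded by a detector that collects two paraxial beams with the same even profile $E$. Indeed, let the beams be centred at $\pm\bm\Delta$ from the midpoint, with transverse wave vectors differing by $\bm\kappa$. Their overlap is $e^{i\chi_j}$ times
\[
\int E(\bm s-\bm\Delta)\,E^*(\bm s+\bm\Delta)\,e^{-i\bm\kappa\cdot\bm s}\,d^2s ,
\]
and the substitution $\bm s\to-\bm s$ shows that this integral is real. The same property is known in tilt-to-length studies \cite{Schuster}.

We take Eq.~(\ref{eq:chi}) as the definition of an ideal combiner, and we assume that the beams stay aligned well enough to interfere. Real output optics are discussed in Sect.~\ref{sec:ginger}.

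\subsection{Mirror tilts and pistons}
\label{sec:linear}

We now linearise about an arbitrary polygon at rest, with aligned combiners. Let $\alpha_j$ be the angle of incidence and $\bm n_j$ the normal pointing into mirror $j$. Then
\begin{align*}
\bm e_{j-1}&=\bm m_j\sin\alpha_j+\bm n_j\cos\alpha_j,\\
\bm e_j&=\bm m_j\sin\alpha_j-\bm n_j\cos\alpha_j .
\end{align*}
We call $h_j=\bm n_j\cdot\delta\bm x_j$ the piston of mirror $j$. To first order it is the normal displacement of the surface at the nominal spot, and it lengthens the perimeter by $H_j=2h_j\cos\alpha_j$. Let $b_j=\bm m_j\cdot\delta\bm x_j$ be the walk of the spot, and $q_j$ the displacement of $\Pi_j$ along $\bm m_j$ at the nominal spot. Then $d_j=b_j-q_j$ and
\[
\delta\ell_j=b_{j+1}\sin\alpha_{j+1}-b_j\sin\alpha_j+\tfrac12(H_j+H_{j+1}).
\]

Let $X_j$ be the first-order change of $\psi_j-\Phi-2kb_j\sin\alpha_j$. Since $\sum p_j=1$, the term $\dot\Phi$ cancels exactly from Eq.~(\ref{eq:law2}). The remaining terms are of first order, so their coefficients can be frozen and the equation integrated. All the $b_j$ cancel, and Eqs.~(\ref{eq:law1}) and (\ref{eq:law2}) become
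\begin{gather}
X_{j+1}-X_j=k(H_j+H_{j+1})-2kp_j\sum_lH_l,\label{eq:lin1}\\
\sum_j(p_{j-1}+p_j)X_j=k\sum_j(p_{j-1}-p_j)H_j .\label{eq:lin2}
\end{gather}

Suppose that only $H_l$ is nonzero, and let $s_{lj}$ be the fraction of the perimeter covered in going forward from $l$ to $j$. Equation (\ref{eq:lin1}) gives $X_j=X_l+kH_l(1-2s_{lj})$ for $j\neq l$. The trapezoidal rule is exact for $\int_0^1(1-2s)\,ds=0$, and hence
\[
\sum_{j\ne l}(p_{j-1}+p_j)(1-2s_{lj})=p_{l-1}-p_l .
\]
Equation (\ref{eq:lin2}) then gives $X_l=0$. By superposition and Eq.~(\ref{eq:chi}), up to a constant,
\begin{equation}
\chi_j=\Phi+2kq_j\sin\alpha_j+k\sum_{l\neq j}(1-2s_{lj})H_l .
\label{eq:first}
\end{equation}

Thus \emph{mirror tilts and beam walk add no first-order phase to $\Phi$, even when they rotate the light path.} The phase that such a rotation produces at the spot is cancelled by the motion of the spot across the combiner. This agrees with wave optics, where a tilt about the spot is an odd perturbation and does not shift the phase of the fundamental mode at first order.

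As a check, let a rectangle with sides $L_1$, $L_2$ turn by a small angle $\phi$ about its centre, together with its combiner. The last two terms of Eq.~(\ref{eq:first}) give
\[
k\phi\left[\frac{L_1+L_2}2-\frac{(L_1-L_2)^2}{2(L_1+L_2)}\right]=\frac{4kA}{P}\,\phi,
\]
as Eq.~(\ref{eq:sagnac}) requires.

For a square with side $L$ and half-diagonal $r=L/\sqrt2$, a beat phase is converted to a rotation angle by dividing by $kL$. The spurious angles at corners 1 and 3 are
\begin{equation}
\phi_1=\frac{q_1}{r}-\frac{h_2-h_4}{2r},\qquad
\phi_3=\frac{q_3}{r}+\frac{h_2-h_4}{2r}.
\label{eq:one}
\end{equation}
Locking the diagonals fixes $h_1+h_3$ and $h_2+h_4$, and locking the perimeter fixes their sum. Neither control sees $h_2-h_4$. A ring stabilised as in Ref.~\cite{Santagata} and read at one corner therefore keeps a first-order error.

\subsection{Read-outs insensitive to mirror motion}
\label{sec:class}

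Consider a weighted phase $\sum_jw_j\chi_j$, with constant real weights, $\sum_jw_j=1$, and combiners fixed in the laboratory. By Eq.~(\ref{eq:first}), its coupling to $H_l$ is $kC_l$, where
\[
C_l=\sum_{j\ne l}w_j(1-2s_{lj}).
\]
For $j\neq l,l+1$ we have $s_{l+1,j}=s_{lj}-p_l$, while $s_{l,l+1}=p_l$ and $s_{l+1,l}=1-p_l$. It follows that
\[
C_{l+1}-C_l=2p_l-w_l-w_{l+1}.
\]
Moreover $\sum_lw_lC_l=0$, because $1-2s_{lj}$ is antisymmetric. If the $C_l$ are all equal, they are therefore all zero. The pistons thus cancel if and only if
\begin{equation}
w_j+w_{j+1}=2\ell_j/P\qquad\text{for every }j.
\label{eq:weights}
\end{equation}
For odd $n$ this system has exactly one solution. For example, an equilateral triangle requires the plain mean of its three corners. For even $n$ it is solvable if and only if $\sum_j(-1)^j\ell_j=0$.

It remains to make $f_s$ itself stationary; we assume $f_s\neq0$. Every small displacement of the spots can be produced, by placing each mirror at the new spot with its normal along the new bisector. Hence $\bm\Omega\cdot\bm A/P^2$ must be stationary with respect to each $\bm x_j$. Taking $\hat{\bm z}$ along $\bm\Omega$ and $\mu=2A_z/P$, the condition is
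\[
\tfrac12(\bm x_{j+1}-\bm x_{j-1})\times\hat{\bm z}=\mu\,(\bm e_{j-1}-\bm e_j).
\]
Equivalently, $\mu\bm e_j+\bm M_j\times\hat{\bm z}$ does not depend on $j$, where $\bm M_j$ is the midpoint of side $j$.

The rest is the classical isoperimetric argument. The $z$ component and $\sum\ell_j\bm e_j=0$ show that the polygon lies in a plane normal to $\bm\Omega$. A choice of origin in that plane gives $\mu\bm e_j=\hat{\bm z}\times\bm M_j$. Every side then touches a circle of radius $|\mu|$ at its midpoint, with the same sense of circulation. Since $|\bm x_j|^2=\mu^2+\ell_j^2/4=\mu^2+\ell_{j-1}^2/4$, the sides are equal and the polygon is regular, possibly a star. Conversely, a regular polygon normal to $\bm\Omega$ satisfies the condition.

Static displacements test only $f_s$, so the two conditions are separately necessary. We have obtained the following classification.

\medskip\noindent
\emph{The weighted beat frequency is insensitive at first order to every motion of the mirrors if and only if the light path is a regular polygon normal to $\bm\Omega$ and $w_j+w_{j+1}=2/n$ for all $j$. The least number of combiners is $n$ for odd $n$ and $n/2$ for even $n$. One combiner never suffices. Two suffice only for a square, read with equal weights at opposite corners.}

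\subsection{Exact response of the square ring}
\label{sec:exact}

Let the nominal spots be $r\bm c_j$, with $\bm c_1=-\bm c_3=\hat{\bm x}$ and $\bm c_2=-\bm c_4=\hat{\bm y}$. We now allow any angle $\theta$ between $\hat{\bm z}$ and $\bm\Omega$. The combiners at corners 1 and 3 share the fixed plane $y=0$, and the measured angle is
\begin{equation}
\Theta=\frac{\chi_1+\chi_3}{\pi N}.
\label{eq:Theta}
\end{equation}
For an arbitrary quadrilateral, planar or not, define
\begin{gather*}
\bm a=\tfrac12(\bm x_1-\bm x_3),\qquad \bm b=\tfrac12(\bm x_2-\bm x_4),\\
\bm u=4\sqrt2\,\bm a/P,\qquad \bm v=4\sqrt2\,\bm b/P,\\
\xi=p_1-p_2-p_3+p_4,\qquad \eta=p_1+p_2-p_3-p_4 .
\end{gather*}
On the nominal square $\bm u=\hat{\bm x}$, $\bm v=\hat{\bm y}$ and $\xi=\eta=0$. With $\bm g=\frac12(\bm x_1-\bm x_2+\bm x_3-\bm x_4)$, the four side vectors are $\bm b-\bm a-\bm g$, $\bm g-\bm a-\bm b$, $\bm a-\bm b-\bm g$ and $\bm a+\bm b+\bm g$. Therefore
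\begin{gather}
\sum_j\ell_j^2=4(|\bm a|^2+|\bm b|^2+|\bm g|^2),\label{eq:sq}\\
p_1^2-p_2^2+p_3^2-p_4^2=-\tfrac14\,\bm u\cdot\bm v .\label{eq:alt}
\end{gather}

By Eq.~(\ref{eq:law1}), the values of $(\dot\psi_j+\dot\psi_{j+1})/2$ on the four sides are
\[
\dot\psi_1+K\dot p_1,\quad \dot\psi_3-K\dot p_2,\quad \dot\psi_3+K\dot p_3,\quad \dot\psi_1-K\dot p_4,
\]
and $\dot\psi_3-\dot\psi_1=K\dot\eta$. Using Eq.~(\ref{eq:alt}), the left side of Eq.~(\ref{eq:law2}) is
\[
\frac{\dot\psi_1+\dot\psi_3}2-\frac K2\,\xi\dot\eta-\frac K8\,\frac{d}{dt}(\bm u\cdot\bm v).
\]
On the right side $\bm A=2\bm a\times\bm b$, and the sum equals $4(\dot{\bm a}\cdot\bm b-\bm a\cdot\dot{\bm b})$. That side is thus
\[
\frac K4\,\bm\Omega\cdot(\bm u\times\bm v)+\frac K8\,(\dot{\bm u}\cdot\bm v-\bm u\cdot\dot{\bm v}),
\]
since the terms in $\dot P$ cancel. Equating the two sides,
\[
\frac{\dot\psi_1+\dot\psi_3}{\pi N}=\bm\Omega\cdot(\bm u\times\bm v)+\bm v\cdot\dot{\bm u}+2\xi\dot\eta .
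\]
Equation (\ref{eq:chi}) gives $\Theta=(\psi_1+\psi_3)/(\pi N)-\hat{\bm y}\cdot\bm u-R$, where $y_j=\hat{\bm y}\cdot\bm x_j$ and
\begin{multline*}
R=\frac2P\Big\{y_1\big[\hat{\bm y}\cdot(\bm e_4+\bm e_1)-\sqrt2\big]\\
+y_3\big[\hat{\bm y}\cdot(\bm e_2+\bm e_3)+\sqrt2\big]\Big\}.
\end{multline*}
We arrive at the exact response
\begin{equation}
\dot\Theta=\bm\Omega\cdot(\bm u\times\bm v)+(\bm v-\hat{\bm y})\cdot\dot{\bm u}+2\xi\dot\eta-\dot R .
\label{eq:exact}
\end{equation}
The last three terms are at least quadratic in the motion, and all four are unchanged by a dilation about the origin. This leads to our main result.

\medskip\noindent
\emph{Let $\bm x_j=\rho(t)\,[\bm c_j+\bm\delta_j(t)]$, with any scale $\rho(t)>0$, $|\bm\delta_j|\le\epsilon\le10^{-3}$ and $|\dot{\bm\delta}_j|\le\nu$. Then $|R|\le2.01\,\epsilon^2$ and}
\begin{equation}
|\dot\Theta+\dot R-\Omega\cos\theta|\le2.01\,\Omega\,\epsilon(\epsilon+\sin\theta)+10\,\epsilon\nu .
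\label{eq:bound}
\end{equation}
\emph{In particular, at maximum signal the error of the rate averaged over a time $t_a$ is at most}
\begin{equation}
2.01\,\Omega\epsilon^2+10\,\epsilon\nu+4.02\,\epsilon^2/t_a .
\label{eq:mean}
\end{equation}

The $\bm\delta_j$ include construction errors, deformations, and rigid motions of the whole cavity. To prove the bounds we use the dilation invariance to set $\rho=1$, and estimate the terms of Eq.~(\ref{eq:exact}) in turn.

\paragraph{Sagnac term.}
Splitting the quadrilateral along either diagonal gives $2|\bm A|\le\ell_1\ell_2+\ell_3\ell_4$ and $2|\bm A|\le\ell_2\ell_3+\ell_4\ell_1$. Hence $4|\bm A|\le(\ell_1+\ell_3)(\ell_2+\ell_4)\le P^2/4$, and $\bm S=\bm u\times\bm v=16\bm A/P^2$ satisfies $|\bm S|\le1$. On the other hand, $P^2\le4\sum\ell_j^2$ and Eq.~(\ref{eq:sq}) give
\[
S_z\ge\frac{2(\bm a\times\bm b)_z}{|\bm a|^2+|\bm b|^2+|\bm g|^2}
=1-\frac{Q}{|\bm a|^2+|\bm b|^2+|\bm g|^2},
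\]
where
\begin{align*}
Q&=(a_x-b_y)^2+(a_y+b_x)^2+a_z^2+b_z^2+|\bm g|^2\\
&\le2|\bm a-\hat{\bm x}|^2+2|\bm b-\hat{\bm y}|^2+|\bm g|^2\le\sum_j|\bm\delta_j|^2 .
\end{align*}
The last step uses $2|\bm g|^2\le|\bm\delta_1+\bm\delta_3|^2+|\bm\delta_2+\bm\delta_4|^2$ and the parallelogram identity. As $|\bm a|,|\bm b|\ge1-\epsilon$, we obtain
\[
0\le1-S_z\le\frac{2\epsilon^2}{(1-\epsilon)^2}.
\]
The component of $\bm S$ normal to $\hat{\bm z}$ is at most $(1-S_z^2)^{1/2}\le2\epsilon/(1-\epsilon)$. These two estimates give the first term of Eq.~(\ref{eq:bound}).

\paragraph{Velocity terms.}
Each side obeys $|\ell_j-\sqrt2|\le2\epsilon$ and $|\dot\ell_j|\le2\nu$. So $\sigma=P/(4\sqrt2)$ obeys $|\sigma-1|\le\sqrt2\epsilon$ and $|\dot\sigma|\le\sqrt2\nu$. From $\bm u=\bm a/\sigma$, $\bm v=\bm b/\sigma$ and the definitions of $\xi$ and $\eta$,
\begin{gather*}
|\bm v-\hat{\bm y}|\le\frac{(1+\sqrt2)\epsilon}{\sigma},\qquad
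|\dot{\bm u}|\le\frac\nu\sigma+\frac{\sqrt2(1+\epsilon)\nu}{\sigma^2},\\
|\xi|,|\eta|\le\frac{\sqrt2\epsilon}\sigma,\qquad
|\dot\eta|\le\frac{\sqrt2(1+|\eta|)\nu}{\sigma}.
\end{gather*}
For $\epsilon\le10^{-3}$ the two velocity terms are at most $5.86\,\epsilon\nu$ and $4.02\,\epsilon\nu$. Their sum is below $10\,\epsilon\nu$.

\paragraph{Combiner term.}
Each $\bm e_j$ turns by at most $\arcsin(\sqrt2\epsilon)$, and both square brackets in $R$ vanish on the nominal square. With $|y_1|,|y_3|\le\epsilon$ this gives
\[
|R|\le\frac{8\epsilon\arcsin(\sqrt2\epsilon)}{4\sqrt2\,\sigma}\le2.01\,\epsilon^2 .
\]
This completes the proof of Eq.~(\ref{eq:bound}), and Eq.~(\ref{eq:mean}) follows by integration.

\subsection{Effect of thermal cycles}
\label{sec:cycles}

Neither of the first two terms of Eq.~(\ref{eq:mean}) can be dropped. For the static rhombus $\bm a=(1+\epsilon)\hat{\bm x}$, $\bm b=(1-\epsilon)\hat{\bm y}$, $\bm g=0$, one has $1-S_z=2\epsilon^2/(1+\epsilon^2)$. The first constant is therefore essentially the best possible.

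For the second term, let the two diagonals circle in antiphase:
\[
\bm\delta_1=\bm\delta_3=-\bm\delta_2=-\bm\delta_4=\epsilon\,(\cos\omega t,\ \sin\omega t,\ 0).
\]
Here $\nu=\epsilon|\omega|$. The vectors $\bm u$ and $\bm v$ stay along $\hat{\bm x}$ and $\hat{\bm y}$, so $(\bm v-\hat{\bm y})\cdot\dot{\bm u}=0$. To first order $\xi=\epsilon\cos\omega t$ and $\eta=-\epsilon\sin\omega t$. Averaging Eq.~(\ref{eq:exact}) over a period gives
\begin{equation}
\langle\dot\Theta\rangle=\langle\bm\Omega\cdot\bm S\rangle-\epsilon^2\omega\,[1+O(\epsilon)].
\label{eq:hol}
\end{equation}
The last term is a geometric phase, and it changes sign when the cycle is reversed, while the first term does not. It resembles the coning error of a rigid gyroscope \cite{coning}, although here neither diagonal ever turns.

By Eqs.~(\ref{eq:law1}) and (\ref{eq:chi}), all differences $\chi_j-\chi_l$ are periodic during the cycle, so every corner has the same mean frequency. Consequently \emph{every weighted read-out of the square has a mean error of at least $\epsilon\nu\,[1-O(\epsilon)]$ for one of the two senses of this cycle.} To leading order, the velocity term of Eq.~(\ref{eq:mean}) is within a factor of ten of the best that any such read-out can achieve.

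If the spots depend on a single temperature $T(t)$ without lag or hysteresis, the velocity terms have the form $G(T)\dot T$ and integrate to zero over any cycle. A lasting bias from these terms requires at least two deformations that are out of phase.

\subsection{Temperature effects in GINGER}
\label{sec:ginger}

For a numerical illustration we take $L=3.6$~m, $\lambda=632.8$~nm, $\Omega=7.29\times10^{-5}$~rad/s and $\theta=0$. Reference \cite{Basti21} quotes a tilt coefficient of 500~$\mu$rad/$^\circ$C, excursions of $0.01\,^\circ$C and drifts up to $10^{-7}\,^\circ$C/s. Suppose, pessimistically, that each spot of an initially perfect square can move with that coefficient in any direction. Then $\epsilon=5\times10^{-6}$ and $\nu=5\times10^{-11}$~s$^{-1}$.

With one combiner, Eq.~(\ref{eq:one}) allows a one-day mean error equal to $\nu$, that is $7\times10^{-7}\,\Omega$. It is attained by a yaw of the monument if the combiner rides on it, and by a translation along $\hat{\bm y}$ if the combiner is on the ground. With two combiners on the ground, Eq.~(\ref{eq:mean}) limits the error to $1.1\times10^{-10}\,\Omega$. The worst case is reduced by a factor of more than 6000.

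Conversely, consider a target of $10^{-11}\,\Omega$ over ten days. With one combiner, the drift of $q_1-(h_2-h_4)/2$ must stay below 1.6~nm. With two, steady drifts ($\nu\le2\epsilon/t_a$) meet the target for $\epsilon=2\times10^{-6}$. The spots may then lie anywhere within 5~$\mu$m of the square.

These figures refer to the error caused by the cavity. Two contributions of the output optics must be added.

\paragraph{Combiner drift.}
By Eq.~(\ref{eq:one}) it contributes $(q_1+q_3)/(2r)$ to $\Theta$. This term is unavoidable, because turning mirrors and combiners together is a true rotation. The nanometre requirement therefore remains for one coordinate of two small passive assemblies, including any imbalance of their arms. It no longer applies to the mirrors, which carry the actuators and are tied to the vacuum system. If the combiners are left on a rigid monument, all the results hold with $\bm\Omega$ equal to the angular velocity of the monument.

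\paragraph{Mirror substrates.}
An unwedged substrate of thickness $D$ and index $n_g$ adds the path
\[
F(\alpha)=D\Big(\sqrt{n_g^2-\sin^2\alpha}-\cos\alpha\Big)
\]
to a beam incident at the angle $\alpha$. A yaw $\gamma$ of an output mirror changes the incidence of its two beams by $\pm\gamma$, and so changes $\Theta$ by $F'(\pi/4)\gamma/L$ in magnitude. For 10~mm of fused silica this is $9\times10^{-4}\gamma$. Translations, pitch and roll give no first-order term.

The yaw term is removed by sending each beam through a compensating plate of the same glass and thickness, fixed to the mirror holder with its normal along $\bm m_j$. The added path $F(\pi/4+\gamma)+F(\pi/4-\gamma)$ is then stationary. Second-order effects of the plates, or of unequal beam profiles, depend only on the instantaneous configuration. They modify $R$ and do not accumulate.

\subsection{Coupling between phase and inclination in GINGERINO}
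\label{sec:gingerino}

Following the interpretation given in Ref.~\cite{Basti21}, we read the coefficient of 550 as a rotation angle per unit tilt. By Eq.~(\ref{eq:one}), a mechanical rotation of this size requires $q_1-(h_2-h_4)/2$ to change by 1.4~mm for each microradian of tilt. The figure is 0.9~mm if the angle is normalised with $\cos\theta=0.675$, as in the scale factor of that paper. In comparison, a granite half-diagonal expands by 1.7~$\mu$m over the $0.1\,^\circ$C range of the run. Mirror tilts cannot supply the difference, since they are absent from Eq.~(\ref{eq:one}) and enter through the substrate only at the $10^{-3}$ level. The mechanical interpretation would need millimetre translations of a mirror or of the combiner.

The term $\Phi$, on the other hand, can produce a coefficient of this order. Let the ring plane drift in the meridian by an angle proportional to $t$, for $0\le t\le t_a$. The rate changes by $\Omega\sin\theta$ per unit tilt, so its integral grows as $t^2$. The least-squares line of $t^2$ against $t$ on this interval has slope $t_a$ and squared correlation $15/16$. The apparent coupling therefore has magnitude
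\begin{equation}
\tfrac12\,\Omega\,t_a\sin\theta .
\label{eq:slope}
\end{equation}
For the run of 103 days this is about 240, or 350 with the $\cos\theta$ normalisation, and the squared correlation is 0.94. The reported values are 550 and 0.93.

We have not reanalysed the data, so Eq.~(\ref{eq:slope}) is only a candidate explanation. It can be checked, because it predicts a slope that grows with the duration of a steady drift, whereas a mechanical coefficient would not.

\section{Conclusions}
\label{sec:concl}

At first order, the spurious rotation of an HL ring comes from the pistons of its mirrors and from the motion of its output optics. The piston combination that matters in a square is invisible to diagonal and perimeter control, but it cancels in the mean of two opposite corners. At maximum signal, and with the combiners fixed to the ground, this mean is insensitive at first order to every motion of the cavity, including the expansion, tilt and twist of the monument. No other ring achieves this with two corner combiners. The remaining error is given by Eq.~(\ref{eq:exact}) and bounded by Eq.~(\ref{eq:mean}), and its order is optimal.

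The scheme does not relax the static alignment tolerance expressed by the term $\Omega\epsilon^2$. Rings away from maximum signal lose the first-order spurious rotation but keep their first-order response to tilt. Temperature can also act through backscattering and the gain medium, which need their own corrections.

The cancellation has not been tested experimentally, and a test requires only a second combiner on an existing square ring. Equation (\ref{eq:one}) predicts that a piston of 100~nm on mirror 2 shifts the beat phases at corners 1 and 3 by $-0.70$ and $+0.70$~rad, leaving their sum unchanged.

\end{document}
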